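\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\forces}{\Vdash}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\add}{\mathop{\rm add}}
\newcommand{\Add}{\mathop{\rm Add}}
\newcommand{\Col}{\mathop{\rm Col}}
\newcommand{\ran}{\mathop{\rm ran}}
\newcommand{\ro}{\mathop{\rm ro}}
\newcommand{\CH}{{\rm CH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Generic embeddings, small forcing and the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gitik and Shelah proved that if forcing with a $\kappa$-complete ideal on $\kappa$ is equivalent to adding $\lambda$ Cohen or $\lambda$ random reals, then $\lambda\geq\min(2^\kappa,\kappa^{+\omega})$. We show that lower bounds of this kind hold for generic elementary embeddings in general. If a proper poset $\Q$ adds an elementary embedding of $V$ with critical point $\kappa\leq 2^\omega$, then $\cf([\Q]^{\leq\omega})\geq\max(2^\omega,\kappa^+)$. In particular, a proper poset of size less than $\min(2^\omega,\aleph_\omega)$ cannot witness the generic measurability of any cardinal that is not already measurable. As an application we prove that every atomless c.c.c.\ quotient of a power set by an ideal of uncountable additivity $\kappa$ has density at least $\min(2^\kappa,\kappa^{+\omega})$. We also prove versions for power sets larger than the continuum.
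\end{abstract}

\subjclass[2020]{Primary 03E55; Secondary 03E35, 03E50}

\keywords{generic large cardinals, saturated ideal, density, proper forcing, continuum}

\maketitle

\section{Introduction}\label{sec_intro}

A generic large cardinal is the critical point of an elementary embedding $j:V\to M$ that is definable in a forcing extension of $V$. Such cardinals can be as small as $\omega_1$, and so they can influence the size of the continuum. How much they do so depends on the poset that adds $j$ (see \cite{ForemanHandbook} and \cite{Eskew}). For example, Woodin showed that $\CH$ follows from the existence of a countably complete, uniform, $\omega_1$-dense ideal on $\omega_2$ (see \cite{ForemanHandbook}).

If no restriction is placed on that poset, generic large cardinals are hard to destroy. By theorems of Kakuda \cite{Kakuda} and Magidor \cite{Magidor}, a precipitous ideal on $\kappa$ survives every $\kappa$-c.c.\ forcing. Foreman \cite{ForemanDuality} proved that the generic supercompactness of $\omega_1$ survives every proper forcing, and Cody and Cox \cite{CodyCox} proved that the generic strongness of $\omega_1$ survives the addition of Cohen subsets of $\omega_1$. Preservation usually has a price, which Foreman's Duality Theorem makes explicit. To lift $j$ through the addition of many Cohen reals one must add further Cohen reals, at the coordinates outside the range of $j$. The poset that adds the lifted embedding therefore grows along with the continuum.

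One would like to know whether this growth is a defect of the lifting method, or whether it must occur for every embedding, however that embedding is obtained. We use the following terminology.
\begin{itemize}
\item A poset $\Q$ \emph{adds an embedding with critical point $\kappa$} iff $\Q$ forces that there is a definable elementary embedding $j:V\to M$ with $M$ transitive and with critical point $\kappa$. Thus $\kappa$ is generically measurable iff some poset does this.
\item $\Q$ has the \emph{countable covering property} iff it forces that every countable subset of $V$ is contained in a set which belongs to $V$ and is countable there. All proper posets have this property.
\item For an ideal $I$ on a set $X$, the \emph{additivity} $\add(I)$ is the least size of a subfamily of $I$ whose union is not in $I$. The \emph{density} $d(I)$ is the least size of a dense subset of $\wp(X)/I$.
\end{itemize}

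The closest earlier results are due to Gitik and Shelah.

\begin{theorem}[Gitik--Shelah \cite{GS89,GS93}]\label{thm_GS}
Let $I$ be a countably complete ideal on $X$ such that $\wp(X)/I$ is atomless, and let $\kappa=\add(I)$.
\begin{enumerate}
\item\label{item_GS1} $d(I)\geq\kappa$.
\item\label{item_GS2} If $X=\kappa$ and $\wp(\kappa)/I$ is the algebra adding $\lambda$ Cohen reals or $\lambda$ random reals, then $\lambda\geq\min(2^\kappa,\kappa^{+\omega})$.
\end{enumerate}
\end{theorem}

Part (\ref{item_GS1}) is general, but it does not mention the continuum. Part (\ref{item_GS2}) does bound the continuum, but it concerns two specific algebras, and its proof uses their special properties. See \cite{Kamburelis}, \cite{GS01} and \cite[Chapter 54]{Fremlin} for other proofs and further results about these algebras.

In this article we prove a lower bound that applies to all proper posets and all embeddings. Here $\cf([X]^{\leq\omega})$ is the least size of a family of countable subsets of $X$ that is cofinal under inclusion. It equals $|X|$ when $\aleph_1\leq|X|<\aleph_\omega$.

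\begin{theorem}\label{thm_main}
Suppose $\Q$ has the countable covering property and adds an embedding $j$ with critical point $\kappa\leq 2^\omega$. Let $\theta=\cf([\Q]^{\leq\omega})$. Then
\[\theta\geq\max(2^\omega,\kappa^+),\]
and $\Q$ forces that $j(2^\omega)<\theta^+$, where $2^\omega$ and $\theta^+$ are computed in $V$.
\end{theorem}

\noindent We do not assume that $j$ comes from a precipitous ideal or that $M$ has any closure. So the theorem applies equally to ideals, towers of ideals and the ideal extenders of \cite{CodyCox}. A version for the power set of an arbitrary cardinal is stated below as Theorem \ref{thm_general}.

For example, if $n\geq 3$ and a proper poset of size $\aleph_n$ witnesses that $\omega_2$ is generically measurable, then $2^\omega\leq\aleph_n$. Theorem \ref{thm_main} also gives a theorem in the style of L\'evy and Solovay, in which ``small'' means smaller than the continuum rather than smaller than the critical point.

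\begin{corollary}\label{cor_LS}
Suppose $\Q$ is proper and $\cf([\Q]^{\leq\omega})<2^\omega$; for instance, suppose $|\Q|<\min(2^\omega,\aleph_\omega)$. If $j:V\to M$ is a nontrivial elementary embedding into a transitive class that is definable in a $\Q$-generic extension, then the normal ultrafilter derived from $j$ belongs to $V$. In particular, the critical point of $j$ is measurable in $V$.
\end{corollary}

For c.c.c.\ posets we obtain the bound of Theorem \ref{thm_GS}(\ref{item_GS2}), with no further assumption on the poset.

\begin{theorem}\label{thm_ccc}
If $\Q$ is c.c.c.\ and adds an embedding with critical point $\kappa\leq 2^\omega$, then $|\Q|\geq\min(2^\kappa,\kappa^{+\omega})$. Consequently, if $I$ is any countably complete ideal whose quotient algebra is atomless and c.c.c., and $\kappa=\add(I)$, then
\[d(I)\geq\min(2^\kappa,\kappa^{+\omega}).\]
\end{theorem}

\noindent This contains the Cohen case of Theorem \ref{thm_GS}(\ref{item_GS2}). It does not contain the random case, because the density of a measure algebra can exceed its Maharam type.

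Theorems \ref{thm_main} and \ref{thm_ccc} will follow from Theorems \ref{thm_selectors} and \ref{thm_frames}. Theorem \ref{thm_selectors} is purely combinatorial. It says that, given countably many $\omega_2$-complete filters, a small list of selectors suffices to pick a point from each member of any sequence of large sets. Theorem \ref{thm_frames} uses this to show that a function $f:\kappa\to 2^\omega$ is determined almost everywhere by its values on a countable set taken from a small list. If the continuum is larger than the list, we can diagonalize, much as in the construction of a Sierpi\'nski--Zygmund function \cite{SZ}. This is carried out in Section \ref{sec_proof}. When $2^\omega=\kappa$, Theorem \ref{thm_main} needs only Theorem \ref{thm_GS}(\ref{item_GS1}) and a familiar count of names for reals; the new content lies in the case $2^\omega>\kappa$.

The bound in Theorem \ref{thm_main} is attained at $\kappa=\omega_2$ for each of the values $2^\omega=\aleph_n$ with $n\geq2$; see Remark \ref{rem_sharp}. The covering hypothesis cannot simply be deleted. In Woodin's $\Q_{\max}$ extension \cite{Woodin} we have $2^\omega=\omega_2$, while $\Col(\omega,\omega_1)$ adds an embedding with critical point $\omega_1$. Our method gives no information about that critical point.

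\section{Preliminaries}\label{sec_prelim}

\subsection{Generic ultrafilters}

Let $\kappa$ be a regular uncountable cardinal of $V$. A \emph{$V$-measure on $\kappa$} is a nonprincipal ultrafilter on $\wp(\kappa)^V$, possibly lying in a forcing extension, which is closed under intersections of sequences from $V$ of length less than $\kappa$. If $j:V\to M$ has critical point $\kappa$, then $\{A\in\wp(\kappa)^V:\kappa\in j(A)\}$ is a normal $V$-measure.

Suppose a poset forces that $\dot U$ is a $V$-measure on $\kappa$. For each condition $q$, the set
\[F_q=\{A\subseteq\kappa: q\forces \check A\in\dot U\}\]
is a proper $\kappa$-complete filter in $V$. It contains all co-bounded subsets of $\kappa$, so each of its members is unbounded.

The following is a reformulation of Theorem \ref{thm_GS}(\ref{item_GS1}).

\begin{lemma}\label{lem_small}
If $|\Q|<\kappa$ and $\Q$ forces that $\dot U$ is a $V$-measure on $\kappa$, then $\Q$ forces $\dot U\in V$.
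\end{lemma}

\begin{proof}
Fix $p\in\Q$ and let $I$ be the ideal dual to $F_p$, so that $\add(I)=\kappa$. The map $e([A])=p\wedge\|\check A\in\dot U\|$ embeds $\wp(\kappa)/I$ into the part of $\ro(\Q)$ below $p$. Hence antichains of $\wp(\kappa)/I$ have size less than $\kappa$, and $\wp(\kappa)/I$ is complete. If the classes $[A_i]$ form a maximal antichain, then $\bigcup_iA_i\in F_p$, and so $p$ forces that some $A_i$ is in $\dot U$. Thus $e$ is a complete embedding, and $d(I)\leq|\Q|<\kappa$. By Theorem \ref{thm_GS}(\ref{item_GS1}) there is an atom $[A]$ in $\wp(\kappa)/I$. The condition $e([A])\leq p$ forces that $\dot U$ is the ground model ultrafilter $\{B\subseteq\kappa:A\setminus B\in I\}$.
\end{proof}

\subsection{Covering}

Let $\mu$ be regular and uncountable. We write $\cf([X]^{<\mu})$ for the cofinality of $([X]^{<\mu},\subseteq)$. This is a nondecreasing function of $|X|$. For every cardinal $\lambda\geq\mu$ we have $\lambda\leq\cf([\lambda]^{<\mu})$ and
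\begin{equation}\label{eq_successor}
\cf([\lambda^+]^{<\mu})=\lambda^+\cdot\cf([\lambda]^{<\mu}).
\end{equation}

\begin{definition}
A poset has the \emph{${<}\mu$-covering property} iff it forces the following: the range of every function from an ordinal less than $\mu$ into $V$ is contained in some $x\in V$ with $|x|^V<\mu$.
\end{definition}

For $\mu=\omega_1$ this is the countable covering property. A c.c.c.\ poset has the ${<}\mu$-covering property for every regular uncountable $\mu$.

We will need two results from pcf theory, in the proof of Theorem \ref{thm_ccc} only.

\begin{fact}\label{fact_pcf}
Suppose $\kappa\leq2^\omega$ is a regular uncountable cardinal that carries a normal $\omega_1$-saturated ideal. Then $\kappa$ is weakly inaccessible, and the following hold.
\begin{enumerate}
\item\label{item_finite} {\rm (Gitik--Shelah \cite{GS93}; see \cite[542E]{Fremlin}.)} The set $\{2^\nu:\omega\leq\nu<\kappa\}$ is finite.
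\item\label{item_cof} {\rm (Shelah \cite{Shelah96}; see \cite[542I]{Fremlin}.)} $\cf([\kappa]^{<\mu})\leq\kappa$ for every $\mu<\kappa$.
\end{enumerate}
\end{fact}

Two functions with domain $\kappa$ are \emph{eventually different} iff the set on which they agree is bounded in $\kappa$. We can now state the general form of our result.

\begin{theorem}\label{thm_general}
Let $\mu<\kappa$ be regular uncountable cardinals. Suppose $\Q$ has the ${<}\mu$-covering property and forces that $\dot U$ is a $V$-measure on $\kappa$. Let $\lambda=\max(|\Q|,\kappa)$ and $\theta=\cf([\lambda]^{<\mu})$. Then for every infinite $\nu<\mu$:
\begin{enumerate}
\item\label{item_power} $2^\nu\leq\theta$;
\item\label{item_different} every family of pairwise eventually different functions from $\kappa$ to ${}^\nu2$ has size at most $\theta$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm_general} does not require the ultrapower by $\dot U$ to be well-founded. It is proved in the next three sections.

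\section{Selectors for complete filters}\label{sec_selectors}

A \emph{selector} for a sequence of sets $\langle A_q:q\in x\rangle$ is a function $z$ with domain $x$ such that $z(q)\in A_q$ for all $q\in x$. A function from $\omega$ to $\kappa$ can code an arbitrary real, so one might expect to need continuum many selectors to handle all $\omega$-sequences of large sets. The next theorem shows that far fewer suffice.

\begin{theorem}\label{thm_selectors}
Let $\mu<\kappa$ be cardinals, with $\mu$ regular and uncountable. Suppose $|x|<\mu$, and suppose that $F_q$ is a proper $\mu^+$-complete filter on $\kappa$ for each $q\in x$. Then there is a set $Z\subseteq{}^x\kappa$ with $|Z|\leq\cf([\kappa]^{<\mu})$ such that every member of $\prod_{q\in x}F_q$ has a selector in $Z$.
\end{theorem}

\begin{proof}
Fix a cofinal family $Y\subseteq[\kappa]^{<\mu}$ of least size, and suppose that there is no such $Z$. We choose sequences $\langle A^i_q:q\in x\rangle\in\prod_{q\in x}F_q$ by recursion on $i<\mu$. For $i\leq\mu$ and $q\in x$ write
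\[B^i_q=\kappa\cap\bigcap_{k<i}A^k_q.\]
This set is in $F_q$ by $\mu^+$-completeness.

At stage $i<\mu$, let $Y_i$ be the set of those $y\in Y$ that meet $B^i_q$ for every $q\in x$. For $y\in Y_i$ define $z^i_y:x\to\kappa$ by
\[z^i_y(q)=\min(y\cap B^i_q).\]
There are at most $|Y|$ of these functions. So, by our assumption, we can choose $\langle A^i_q:q\in x\rangle\in\prod_{q\in x}F_q$ such that no $z^i_y$ is a selector for it. This completes the recursion.

Each $B^\mu_q$ is nonempty and $|x|<\mu$, so some $y\in Y$ meets every $B^\mu_q$. Consider the pairs $(q,\delta)\in x\times y$ with $\delta\notin B^\mu_q$. There are fewer than $\mu$ of them, and for each of them there is a $k<\mu$ with $\delta\notin A^k_q$. Since $\mu$ is regular, there is an $i<\mu$ such that
\[y\cap B^i_q=y\cap B^\mu_q\quad\text{for all }q\in x.\]
Then $y\in Y_i$, and for every $q\in x$ we have $z^i_y(q)\in B^\mu_q\subseteq A^i_q$. This contradicts the choice made at stage $i$.
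\end{proof}

\section{Recovering a function from few of its values}\label{sec_frames}

Throughout this section $\mu,\kappa,\Q,\dot U,\lambda$ and $\theta$ are as in Theorem \ref{thm_general}, and $\nu<\mu$ is an infinite cardinal.

\subsection{Frames}

Let $\B$ be the subalgebra of $\ro(\Q)$ generated from the image of $\Q$ by the finitary Boolean operations. Then $|\B|\leq\lambda\leq\theta$, and forcing with $\B$ is equivalent to forcing with $\Q$. We regard $\dot U$ as a $\B$-name, and we write $\dot G$ for the canonical name for the generic filter. For $x\subseteq\B$ let $x^+=x\setminus\{0\}$.

Since $\mu$ is uncountable, a subset of $\B$ of size less than $\mu$ generates a subalgebra of size less than $\mu$. So we may fix a family $\mathcal C$ of subalgebras of $\B$ which is cofinal in $[\B]^{<\mu}$, with $|\mathcal C|\leq\theta$.

Let $f:\kappa\to{}^\nu2$, let $\eta<\nu$ and let $i<2$. We say that $q\in\B^+$ \emph{gives $f$ the value $i$ at $\eta$} iff
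\[\{\delta<\kappa:f(\delta)(\eta)=i\}\in F_q.\]
We say that $q$ \emph{decides $f$ at $\eta$} iff it gives $f$ some value at $\eta$. The conditions that decide $f$ at $\eta$ form a dense open set.

Let $A(f,q)$ be the set of all $\delta<\kappa$ such that $f(\delta)(\eta)=i$ whenever $q$ gives $f$ the value $i$ at $\eta$. This is an intersection of at most $\nu$ members of $F_q$, so $A(f,q)\in F_q$.

\begin{definition}\label{def_frame}
A \emph{frame} for $f:\kappa\to{}^\nu2$ is a triple $(p,x,z)$ such that:
\begin{enumerate}
\item\label{item_frame1} $p\in\B^+$, $x\in\mathcal C$, and $p$ forces that for every $\eta<\nu$ some member of $\check x\cap\dot G$ decides $f$ at $\eta$;
\item\label{item_frame2} $z$ is a selector for $\langle A(f,q):q\in x^+\rangle$.
\end{enumerate}
\end{definition}

\subsection{Few frames suffice}

\begin{theorem}\label{thm_frames}
\leavevmode
\begin{enumerate}
\item\label{item_exist} There is a set $T$ of triples, with $|T|\leq\theta$, such that every $f:\kappa\to{}^\nu2$ has a frame in $T$.
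\item\label{item_unique} If $(p,x,z)$ is a frame for both $f$ and $f'$, and $f\circ z=f'\circ z$, then $\{\delta<\kappa:f(\delta)=f'(\delta)\}\in F_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{item_exist}) Since $\mu<\kappa$, every $F_q$ is $\mu^+$-complete. For each $x\in\mathcal C$, apply Theorem \ref{thm_selectors} to $\langle F_q:q\in x^+\rangle$ to obtain a set $Z_x$ of size at most $\cf([\kappa]^{<\mu})\leq\theta$. Let
\[T=\{(p,x,z):p\in\B^+,\ x\in\mathcal C,\ z\in Z_x\}.\]
Then $|T|\leq\theta$.

Fix $f:\kappa\to{}^\nu2$. If $G$ is generic, then in $V[G]$ we can choose for each $\eta<\nu$ a member of $G$ that decides $f$ at $\eta$. By the ${<}\mu$-covering property, all of these conditions lie in a single $x\in\mathcal C$. So there are $p$ and $x$ satisfying Definition \ref{def_frame}(\ref{item_frame1}). The sequence $\langle A(f,q):q\in x^+\rangle$ belongs to $\prod_{q\in x^+}F_q$, and hence it has a selector $z\in Z_x$. Then $(p,x,z)\in T$ is a frame for $f$.

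(\ref{item_unique}) Fix $\eta<\nu$, and let $G$ be generic with $p\in G$. There are $q,q'\in x\cap G$ and $i,i'<2$ such that $q$ gives $f$ the value $i$ at $\eta$, and $q'$ gives $f'$ the value $i'$ at $\eta$. Put $r=q\wedge q'$. Then $r\in G$, and $r\in x^+$ because $x$ is a subalgebra. The condition $r$ gives $f$ and $f'$ these same values at $\eta$. Since $z(r)\in A(f,r)\cap A(f',r)$, we have
\[i=f(z(r))(\eta)=f'(z(r))(\eta)=i'.\]
Therefore the set $E_\eta=\{\delta<\kappa:f(\delta)(\eta)=f'(\delta)(\eta)\}$ belongs to $\dot U^G$. As $G$ was arbitrary, $E_\eta\in F_p$. By $\kappa$-completeness $\bigcap_{\eta<\nu}E_\eta\in F_p$, as required.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $T$ be as in Theorem \ref{thm_frames}.

(\ref{item_power}) Suppose toward a contradiction that $2^\nu>\theta$. Consider the pairs $(t,s)$ with $t=(p,x,z)\in T$ and $s:x^+\to{}^\nu2$. Call such a pair \emph{realized} if there is a function $g:\kappa\to{}^\nu2$ such that $t$ is a frame for $g$ and $g\circ z=s$. For each realized pair choose one such function, and call it $g_{t,s}$.

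We define $f:\kappa\to{}^\nu2$ by recursion. Given $f\restriction\delta$, let
\[K_\delta=\{g_{t,f\circ z}(\delta): t=(p,x,z)\in T,\ \ran(z)\subseteq\delta,\text{ and $(t,f\circ z)$ is realized}\}.\]
This set depends only on $f\restriction\delta$. Each $t\in T$ contributes at most one element to it, so $|K_\delta|\leq\theta<2^\nu$. Choose $f(\delta)\in{}^\nu2\setminus K_\delta$.

By Theorem \ref{thm_frames}(\ref{item_exist}), the resulting function $f$ has a frame $t=(p,x,z)\in T$. The pair $(t,f\circ z)$ is realized, as $f$ itself witnesses. By Theorem \ref{thm_frames}(\ref{item_unique}), $f$ agrees with $g_{t,f\circ z}$ on a set in $F_p$, and this set is unbounded in $\kappa$. Since $|x|<\kappa$ and $\kappa$ is regular, there is a $\delta<\kappa$ such that $\ran(z)\subseteq\delta$ and $f(\delta)=g_{t,f\circ z}(\delta)$. But then $f(\delta)\in K_\delta$, a contradiction.

(\ref{item_different}) Assign to each member $f$ of the family a frame $t=(p,x,z)\in T$ together with the function $f\circ z:x^+\to{}^\nu2$. By Theorem \ref{thm_frames}(\ref{item_unique}) this assignment is injective. For a fixed $t$, the number of possible functions $f\circ z$ is at most $2^{\nu\cdot|x|}$. Since $\nu\cdot|x|<\mu$, this is at most $\theta$ by part (\ref{item_power}), which we have proved for all infinite cardinals below $\mu$. So the family has size at most $\theta$.
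\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The poset $\Q$ preserves $\omega_1$. An embedding with critical point $\omega_1^V$ makes that ordinal countable in the target model, so $\kappa\geq\omega_2$. Let $\dot U$ name the $V$-measure derived from $j$. Since $\kappa\leq2^\omega$, the cardinal $\kappa$ is not measurable in $V$, and Lemma \ref{lem_small} gives $|\Q|\geq\kappa$.

We may therefore apply Theorem \ref{thm_general} with $\mu=\omega_1$ and $\nu=\omega$, and the cardinal $\theta$ of that theorem is $\cf([\Q]^{\leq\omega})$. Part (\ref{item_power}) gives $2^\omega\leq\theta$. Since $\kappa$ is regular, there are $\kappa^+$ pairwise eventually different functions from $\kappa$ to $\kappa$. Composing them with an injection of $\kappa$ into ${}^\omega2$ and using part (\ref{item_different}), we obtain $\kappa^+\leq\theta$.

Finally, let $G$ be generic, and fix in $V$ a cofinal family of $\theta$ countable subsets of $\Q$. By covering, each subset of $\omega$ in $V[G]$ has the form $\{n:\tau(n)\cap G\neq\emptyset\}$ for some $x$ in this family and some $\tau:\omega\to\wp(x)$ in $V$. In $V$ there are at most $\theta\cdot2^\omega=\theta$ such pairs $(x,\tau)$. The model $M$ contains a bijection between $j(2^\omega)$ and its own power set of $\omega$, so in $V[G]$ there is a surjection from $\theta$ onto $j(2^\omega)$. Since $|\Q|\leq\theta$, the cardinal $(\theta^+)^V$ is preserved. Thus $j(2^\omega)<(\theta^+)^V$.
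\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_LS}]
Let $\kappa$ be the critical point of $j$, and work below a condition in the generic filter which forces this. Theorem \ref{thm_main} shows that $\kappa>2^\omega$. Also $|\Q|\leq\max(\omega,\cf([\Q]^{\leq\omega}))<2^\omega$. So Lemma \ref{lem_small} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ccc}]
Let $\dot U$ name the normal $V$-measure derived from the embedding. Since $\Q$ is c.c.c., the ideal $\{A\subseteq\kappa:{}\forces\check A\notin\dot U\}$ is normal and $\omega_1$-saturated. So Fact \ref{fact_pcf} applies. By Fact \ref{fact_pcf}(\ref{item_finite}) there is an infinite $\nu<\kappa$ with $2^\nu=2^{<\kappa}$. Put $\mu=\nu^+$. Then $\mu<\kappa$, and $\Q$ has the ${<}\mu$-covering property.

Fix an injection $c$ from the set of bounded subsets of $\kappa$ into ${}^\nu2$. For $a\subseteq\kappa$ let $f_a(\delta)=c(a\cap\delta)$. The functions $f_a$ are pairwise eventually different. By Theorem \ref{thm_general}(\ref{item_different}),
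\[2^\kappa\leq\cf([\lambda]^{<\mu}),\quad\text{where }\lambda=\max(|\Q|,\kappa).\]
Suppose $|\Q|<\kappa^{+\omega}$. Then $\cf([\lambda]^{<\mu})=\lambda$, by Fact \ref{fact_pcf}(\ref{item_cof}) and finitely many applications of (\ref{eq_successor}). Thus $\lambda\geq2^\kappa>\kappa$, and so $|\Q|=\lambda\geq2^\kappa$.

Now let $I$ be a countably complete ideal whose quotient is atomless and c.c.c., and let $\kappa=\add(I)$. By a theorem of Tarski, every $(2^\omega)^+$-complete $\omega_1$-saturated ideal has an atom (see \cite[\S16]{Kanamori}). Hence $\kappa\leq2^\omega$. Fix a set $S\notin I$ that is the union of $\kappa$ members of $I$, and let $\Q$ be a dense subset of the quotient below $[S]$ with $|\Q|\leq d(I)$. The ideal $I$ is precipitous, being countably complete and $\omega_1$-saturated, and below $[S]$ the generic ultrapower embedding has critical point $\kappa$. The first part of the theorem now gives $d(I)\geq\min(2^\kappa,\kappa^{+\omega})$.
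\end{proof}

Theorem \ref{thm_general} also applies to saturated ideals on successor cardinals, whose quotients need not be proper.

\begin{corollary}\label{cor_successor}
Let $\mu$ be regular and uncountable, and suppose $2^{<\mu}>\mu$. If $I$ is a $\mu^+$-complete, $\mu^{++}$-saturated ideal on $\mu^+$ that contains all singletons, then
\[\cf([d(I)]^{<\mu})\geq\max(2^{<\mu},\mu^{++}).\]
\end{corollary}

\begin{proof}
Put $\kappa=\mu^+$, and let $G$ be generic for $\wp(\kappa)/I$. The generic ultrapower is well-founded, has critical point $\kappa$, and is closed under $\kappa$-sequences in $V[G]$ (see \cite{ForemanHandbook}). So in $V[G]$ the cardinal $\mu$ is regular and $|\kappa|=\mu$. By saturation, $(\kappa^+)^V$ remains a cardinal. A lemma of Shelah \cite[Chapter XIII, Lemma 4.9]{ShelahProper} says that if $\kappa$ is regular in $V$ and $(\kappa^+)^V$ is a cardinal in an outer model, then $\cf(\kappa)=\cf(|\kappa|)$ in that model. Hence $\cf(\kappa)=\mu$ in $V[G]$.

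Let $h\in V[G]$ be a function from an ordinal less than $\mu$ into $V$. By the chain condition, $\ran(h)$ is contained in a ground model set of size $\kappa$. Since $\cf(\kappa)=\mu$, it is contained in one of size $\mu$. Since $\mu$ is still regular, it is contained in one of size less than $\mu$. Thus the forcing has the ${<}\mu$-covering property.

Apply Theorem \ref{thm_general} to a dense subset of size $d(I)$. Note that $d(I)\geq\kappa$ by Lemma \ref{lem_small}, and that $2^\nu\geq\kappa$ for some $\nu<\mu$. Part (\ref{item_power}) gives the bound $2^{<\mu}$. Part (\ref{item_different}) gives the bound $\kappa^+$, as in the proof of Theorem \ref{thm_main}.
\end{proof}

\begin{remark}\label{rem_sharp}
The standard lifting argument shows that the bound in Theorem \ref{thm_main} is attained. Assume GCH, let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and let $2\leq n<\omega$. Let $G$ be $\Col(\omega_1,{<}\kappa)$-generic, put $\rho=\omega_n^{V[G]}$, and let $H$ be $\Add(\omega,\rho)$-generic over $V[G]$. In $V[G][H]$ we have $\kappa=\omega_2$ and $2^\omega=\omega_n$. The embedding $j$ lifts to $V[G][H]$ after forcing with
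\[\Col(\omega_1,[\kappa,j(\kappa)))^{V[G]}\times\Add(\omega,j(\rho)\setminus j[\rho]).\]
This poset has size $\max(\omega_n,\omega_3)=\max(2^\omega,\kappa^+)$. Its second factor is c.c.c., and by Easton's lemma its first factor adds no $\omega$-sequences over the extension by the second. So it has the countable covering property.
\end{remark}

\section{Questions}

\begin{question}
Can $\cf([\Q]^{\leq\omega})$ be replaced by $|\Q|$ in Theorem \ref{thm_main}? In particular, must an atomless c.c.c.\ quotient by a countably complete ideal have density at least $2^\omega$?
\end{question}

\begin{question}
Is the covering hypothesis needed when the critical point is at least $\omega_2$? For example, if some poset of size $\aleph_3$ adds an embedding with critical point $\omega_2$, must $2^\omega\leq\aleph_3$?
\end{question}

\begin{question}
Does an $\omega_1$-dense ideal on $\omega_1$ put any bound on the continuum? Here a name for a real may involve $\omega_1$ conditions while the filters $F_q$ are only countably complete, so Theorem \ref{thm_selectors} does not apply.
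\end{question}

\end{document}
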